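# Convergence of daughter Regge trajectories of heavy quarkonia and $B_c$ mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Regge trajectories of the Cornell potential are studied without a semiclassical or perturbative expansion. We prove that the energy gap between any two neighbouring trajectories strictly decreases with the orbital momentum $\ell$, for all radial quantum numbers $n$ and all couplings. We also prove that the level $(n,\ell+1)$ always lies above the midpoint of the levels $(n,\ell)$ and $(n+1,\ell)$. For the Cornell potential this settles a question left open by Martin for the $2P$ level. Both inequalities are extended to the relativistic quasipotential equation with the static Cornell kernel and unequal quark masses. For charmonia and bottomonia they become parameter-free inequalities for $1/M^2$. The ratio of the orbital and radial Regge slopes is shown to vary monotonically with the scaled energy and Coulomb coupling. The inequalities are compared with calculated and measured masses.

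## I. INTRODUCTION

Ebert, Faustov and Galkin [1] computed the masses of charmonia, bottomonia and $B_c$ mesons up to the fifth orbital and radial excitations in a relativistic quasipotential model. Their fits gave almost linear and parallel daughter trajectories in the $(J,M^2)$ plane, and a ratio $\alpha/\beta\approx1.4$ of the orbital and radial slopes. These findings concern finitely many states and one set of parameters. Later analyses of the shape of the trajectories, such as Refs. [2, 3], also rest on fits.

Exact results on daughter trajectories are scarce, even for the Schrödinger equation. Let $E(n,\ell)$ be the level with $n$ nodes. The theorems of Baumgartner, Grosse and Martin [4] give $E(n,\ell+1)<E(n+1,\ell)<E(n,\ell+2)$ for the Cornell potential. They order the levels but do not compare their spacings. The orbital spacing theorem of Common and Martin [5] concerns the parent trajectory $n=0$. Combined with Ref. [4], it shows that the $1P$ level lies above the average of the $1S$ and $2S$ levels. Martin's review [6] notes that the analogous inequality for the $2P$ level is missing.

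In this paper we obtain spacing inequalities that hold on all daughter trajectories, first at fixed reduced mass and then for the relativistic equation of Ref. [1]. We keep the relativistic kinematics of that equation exactly and use the static Cornell part of its kernel. The other relativistic, spin-dependent and radiative terms of Ref. [1] are not included.

The closest earlier results known to us are the following. For pure power potentials, the daughters have been studied semiclassically and through analyticity in $(\ell+\frac12)^2$ [7]. The dependence of radial spacings on $\ell$ is known for the spherical box, where it is a property of Bessel zeros [8]. The classical counterpart of $\alpha/\beta$ is fixed by the apsidal angle, whose monotonicity is known for power-law forces [9]. Our proof borrows two ideas. One is to read the spectrum from another Stokes sector [10]. The other is to study squares of solutions through Appell's third-order equation and a Volterra equation, as Hartman did [11].

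## II. RELATIVISTIC QUARK MODEL

The quasipotential equation of Ref. [1] with the static kernel reads

$$
\left[\mathbf p^2+2\mu_R\left(-\frac{\lambda}{r}+Ar+B\right)\right]\Psi=b^2\Psi,\qquad \lambda=\tfrac43\alpha_s\ge0,\quad A>0. \tag{1}
$$

The meson mass $M$ enters through

$$
E_i=\sqrt{m_i^2+b^2},\qquad M=E_1+E_2,\qquad \mu_R=\frac{E_1E_2}{M}.
$$

For equal quark masses $\mu_R=M/4$. In units of length $(2\mu_RA)^{-1/3}$ the radial equation is

$$
-u''+\left(\frac{L}{r^2}-\frac ar+r\right)u=\varepsilon u,\qquad L=\ell(\ell+1), \tag{2}
$$

where

$$
\varepsilon=\frac{b^2-2\mu_RB}{(2\mu_RA)^{2/3}},\qquad a=\frac{\lambda(2\mu_R)^{2/3}}{A^{1/3}}. \tag{3}
$$

We let $\ell\ge0$ be real and denote the eigenvalues of Eq. (2) by $\varepsilon_n(\ell)$, $n=0,1,\dots$ In the nonrelativistic problem $a$ is fixed and $\varepsilon$ is an increasing linear function of the mass. In the relativistic problem both $\varepsilon$ and $a$ depend on $M$.

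## III. QUARK-ANTIQUARK POTENTIAL AT NEGATIVE DISTANCES

### A. Quantization condition

The substitution $r=-s$ turns Eq. (2) into a scattering problem,

$$
\varphi''+q\varphi=0,\qquad q=\varepsilon+s-\frac as-\frac L{s^2},\qquad s>0. \tag{4}
$$

Its regular solution is $\varphi_0=s^{\ell+1}\sum_j p_js^j$, where the series is entire, $p_0=1$ and

$$
j(j+2\ell+1)\,p_j=ap_{j-1}-\varepsilon p_{j-2}-p_{j-3}.
$$

Put $\zeta=\frac23s^{3/2}+\varepsilon s^{1/2}$. The standard theory of irregular singular points [10, 12] provides solutions

$$
\psi_\pm=s^{-1/4}e^{\pm i\zeta}\left[1+O(s^{-1/2})\right],\qquad -\tfrac{2\pi}3<\pm\arg s<\tfrac{4\pi}3 .
$$

It also provides a solution $\hat\psi$ with the asymptotic form of $\psi_+$ in $-2\pi<\arg s<0$. These solutions are analytic in the parameters. Their expansions are uniform on compact parameter sets and closed subsectors, so they may be differentiated.

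We define the phase $Z(\varepsilon,a,\ell)$ and the normalized solution $\varphi$ by

$$
\varphi=\varphi_0/C=\operatorname{Im}\left(e^{-iZ}\psi_+\right),\qquad C>0.
$$

The phase is real analytic. At $a=\ell=0$ we choose the branch $Z=\vartheta(\varepsilon)-\pi/4$, where $\vartheta$ is the increasing Airy phase, $\tan\vartheta=\mathrm{Ai}(-\varepsilon)/\mathrm{Bi}(-\varepsilon)$, $\vartheta(0)=\pi/6$.

The bound states then satisfy

$$
Z(\varepsilon_n(\ell),a,\ell)=\pi\left(n+\ell+\tfrac34\right). \tag{5}
$$

Indeed, on the ray $s=re^{-i\pi}$ we have $\varphi_0=e^{-i\pi(\ell+1)}u(r)$, with $u$ the real regular solution of Eq. (2). On this ray $\hat\psi$ decays and has the asymptotic phase $e^{i\pi/4}$. At an eigenvalue, $\varphi_0$ is therefore a real multiple of $e^{-i\pi(\ell+5/4)}\hat\psi$. Take the Wronskian with $\psi_-$ of this expression and of $\varphi_0=C(e^{-iZ}\psi_+-e^{iZ}\psi_-)/2i$. The Wronskians of $\hat\psi$ and $\psi_+$ with $\psi_-$ both equal $-2i$, so $Z/\pi-\ell-\frac34$ is an integer. This integer is continuous in $(a,\ell)$ and equals $n$ in the Airy case, which proves Eq. (5).

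From now on $\ell>0$ unless stated otherwise. Subscripts on $Z$ denote partial derivatives, and $Z_\ell=(2\ell+1)Z_L$.

If $\chi''+q\chi=w\varphi$, then $(\varphi\chi'-\varphi'\chi)'=w\varphi^2$. Take $\chi=\partial_a\varphi$, $\partial_L\varphi$ and $\partial_\varepsilon\varphi-\varphi'$ in turn. In each case the Wronskian vanishes at $s=0$ and tends at infinity to the corresponding derivative of $Z$. Hence

$$
Z_a=\int_0^\infty\frac{\varphi^2}{s}\,ds,\qquad Z_L=\int_0^\infty\frac{\varphi^2}{s^2}\,ds,\qquad Z_\varepsilon=\int_0^\infty\left(\frac a{s^2}+\frac{2L}{s^3}\right)\varphi^2ds. \tag{6}
$$

All three derivatives are positive.

We also need the limit

$$
Z_\ell\to\pi/2\qquad(\varepsilon\to\infty,\ \ a,\ell\ \text{fixed}). \tag{7}
$$

In the variable $z=\sqrt\varepsilon\,s$, the coefficient in Eq. (4) is $Q=1+\varepsilon^{-3/2}z-a\varepsilon^{-1/2}/z-L/z^2$. For large $z_0$, the Liouville–Green error [12] on $[z_0,\infty)$ is controlled by

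$$
\int_{z_0}^\infty Q^{-1/4}\left|(Q^{-1/4})''\right|dz=O(z_0^{-2})+O(\varepsilon^{-3/2}).
$$

Thus $\varepsilon^{1/2}\varphi^2$ is bounded by a constant times $\min(1,z^{2\ell+2})$ and converges to $(\pi z/2)J^2_{\ell+1/2}(z)$. Dominated convergence and $\int_0^\infty J_\nu^2\,dz/z=1/(2\nu)$ give Eq. (7).

### B. Equation for the density

Introduce

$$
G(t)=\int_0^\infty e^{-st}\varphi^2ds,\qquad I(t)=\int_t^\infty G\,d\tau,\qquad y(t)=-\frac{tG'}{G}>0 .
$$

Both $G$ and $I$ are Laplace transforms of positive functions, so they are logarithmically convex. In particular $I/G$ is nondecreasing.

The density satisfies $(\varphi^2)'''+4q(\varphi^2)'+2q'\varphi^2=0$. Its Laplace transform has no boundary terms, because $\varphi^2=O(s^{2\ell+2})$. Division by $s$ becomes integration from $t$ to $\infty$, and we obtain

$$
R(t)\equiv\frac{N(t)}{2tG(t)}=\frac{t^2}4+\varepsilon+\frac{y-\frac12}{t}, \tag{8}
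$$

where

$$
N(t)=\int_t^\infty K(t,\tau)G(\tau)\,d\tau,\qquad K(t,\tau)=(\tau+t)\,[a+L(\tau-t)] .
$$

The kernel $K$ is positive, which is the advantage of working at negative distances. Equation (6) becomes

$$
Z_a=\int_0^\infty G\,dt,\qquad Z_L=\int_0^\infty tG\,dt,\qquad Z_\varepsilon=N(0). \tag{9}
$$

With the abbreviations $\eta=2Lt-a$ and $c=I/(2tG)$, differentiation of $N$ and of Eq. (8) gives

$$
N'=-2atG-\eta I,\qquad 2y'=2yR-2at-\eta\frac IG-\frac32t^2-2\varepsilon . \tag{10}
$$

Let $\delta=\delta\varepsilon\,\partial_\varepsilon+\delta a\,\partial_a+\delta L\,\partial_L$ be a variation of the parameters, and let $\Phi=\delta\ln G$. We write $\Phi_\varepsilon,\Phi_a,\Phi_L$ for the three basic cases. Their behaviour at the two ends is as follows.

*Small $t$.* We have $2\varphi^2=\psi_+\psi_--\operatorname{Re}(e^{-2iZ}\psi_+^2)$. The transform of the last term over $s>1$ stays bounded as $t\to0$, together with its parameter derivatives. This is seen by turning the contour into the direction $\pi/3$. Hence $G=\sqrt{\pi/4t}+O(|\ln t|)$ and $\delta G=O(|\ln t|)$. It follows that $\Phi(0)=0$ and that $R$ is integrable at $0$.

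*Large $t$.* Watson's lemma gives the differentiable expansion

$$
G\sim C^{-2}\,\Gamma(2\ell+3)\,t^{-2\ell-3}\left(1+g_1/t+g_2/t^2+\dots\right).
$$

The recursion for $p_j$ shows that $\partial_\varepsilon g_1=0$ and $\partial_\varepsilon g_2=-(2\ell+4)$. Therefore

$$
y\to2\ell+3,\qquad \Phi_\varepsilon'\sim\frac{4\ell+8}{t^3},\qquad \Phi_L'\sim-\frac{2}{(2\ell+1)t},\qquad \Phi_a'=O(t^{-2}). \tag{11}
$$

These estimates also justify differentiating Eq. (9) under the integral sign.

Now put $\Delta\Phi=\Phi(\tau)-\Phi(t)$ and

$$
X(t)=\int_t^\infty(\delta K+K\Delta\Phi)\,G\,d\tau,\qquad P(t)=\int_t^\infty\Delta\Phi\;G\,d\tau .
$$

Varying Eq. (8) gives

$$
X=2tG\,(\delta\varepsilon-\Phi'),\qquad X(0)=\delta Z_\varepsilon . \tag{12}
$$

Differentiating the definitions and using Eq. (12), we find

$$
X'=RX-S,\qquad P'=cX-\delta\varepsilon\,I, \tag{13}
$$

$$
S=\delta\varepsilon\,N+\delta a\,(2tG-I)+2t\,\delta L\,I+\eta P. \tag{14}
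$$

Two elementary rules will be used repeatedly.

**Rule A.** If $X>0$ and $S>0$ on $(t_0,\infty)$, where $t_0\ge0$, then $X(t_0)>0$. This holds because $X\exp(-\int_{t_0}^tR)$ is decreasing.

**Rule B.** Let $h$ be continuous and strictly decreasing, let $w\ge0$ be strictly increasing, and let $\omega$ be a positive density on an interval. If $\int wh\,\omega\ge0$, then $\int h\,\omega>0$. This is clear if $h$ is positive. Otherwise $h$ changes sign at some $\tau_0$, and $\int[w(\tau_0)-w]\,h\,\omega>0$.

## IV. RESULTS AND DISCUSSION

### A. Second derivatives of the phase

**Lemma 1.** *For all real $\varepsilon$ and $a\ge0$, the function $\Phi_L$ is negative and decreasing. Moreover,*

$$
Z_{\varepsilon\ell}>0,\qquad Z_{a\ell}<0,\qquad 0<Z_\ell<\pi/2 .
$$

*Proof.* Take $\delta=\partial_L$. By Eqs. (11) and (12), $X>0$ for large $t$. Let $(t_0,\infty)$ be the largest interval on which $X>0$, and fix $t$ in it.

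On this interval $\Phi$ decreases, so $h(\tau)=1+L\Delta\Phi$ decreases and $P<0$. We have

$$
0<X=\int_t^\infty(\tau^2-t^2)\,hG\,d\tau+a\int_t^\infty(\tau+t)\,\Delta\Phi\,G\,d\tau .
$$

The last term is nonpositive, so Rule B gives $\int_t^\infty hG\,d\tau>0$. Hence

$$
S=2t\int_t^\infty hG\,d\tau-aP>0 .
$$

By Rule A, $X(t_0)>0$. Thus $t_0=0$ and $Z_{\varepsilon L}=X(0)>0$.

Since $\Phi_L(0)=0$, we get $\Phi_L<0$ and $Z_{aL}=\int\Phi_LG\,dt<0$. Finally, $Z_\ell$ is positive and increases with $\varepsilon$ to the limit (7). ∎

Let $r_0$ be the positive root of $r_0^3+ar_0=2L$. The minimum of the effective potential in Eq. (2) is

$$
\varepsilon_*=r_0-\frac a{r_0}+\frac L{r_0^2}=\frac12\left(3r_0-\frac a{r_0}\right),
$$

and all eigenvalues lie above it.

**Lemma 2.** *If $\varepsilon\ge\varepsilon_*$, then $Z_{\varepsilon\varepsilon}>0$.*

*Proof.* Take $\delta=\partial_\varepsilon$, so that $S=N+\eta P$. By Eq. (11), $X$ and $S$ are positive for large $t$. Let $(t_0,\infty)$ be the largest interval on which both are positive. Rule A gives $X(t_0)>0$. It remains to show that $S(t_0)>0$ if $t_0>0$. This forces $t_0=0$, and the lemma then follows from Eq. (12).

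Suppose first that $\eta(t_0)\le0$. Since $\Phi'<1$ beyond $t_0$ and $|\eta(t_0)|\le a$,

$$
S(t_0)\ge N(t_0)-a\int_{t_0}^\infty(\tau-t_0)\,G\,d\tau>0 .
$$

Suppose next that $\eta(t_0)>0$. We use the positive comparison functions

$$
\hat X=2(r_0t+y)\,e^{r_0t},\qquad \hat P=\left(\frac1{r_0}+\frac IG\right)e^{r_0t}.
$$

From Eqs. (8) and (10),

$$
\hat P'=c\hat X,\qquad \hat X'=R\hat X-\eta\hat P-\rho,
$$

$$
\rho=\left[\tfrac12r_0t^3+\tfrac32t^2+2(1+r_0t)(\varepsilon-\varepsilon_*)\right]e^{r_0t}>0 .
$$

Equation (13) gives $(S/\eta)'=cX-f$, where $f=I-(N/\eta)'$. On $[t_0,\infty)$ the function $N$ decreases and $\eta>0$ increases, so $f>0$. The combination $\Omega=X\hat P-S\hat X/\eta$ therefore obeys

$$
\Omega'-R\Omega=f\hat X+\rho S/\eta>0\qquad(t>t_0).
$$

The function $\Omega$ grows at most exponentially, while $R\sim t^2/4$. Hence $\Omega\exp(-\int_{t_0}^t R)$ increases to zero, and $\Omega(t_0)<0$. This gives $S>\eta X\hat P/\hat X>0$ at $t_0$. ∎

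The next two lemmas are needed only for the relativistic problem, in which $a$ grows with the mass.

**Lemma 3.** *If $I(t_0)>2t_0G(t_0)$, then $y\le\frac32$ on $(0,t_0]$.*

*Proof.* We must have $y<\frac32$ somewhere beyond $t_0$. Otherwise $G(\tau)\le G(t_0)(t_0/\tau)^{3/2}$, contrary to the assumption.

Suppose that $y>\frac32$ somewhere in $(0,t_0]$. Since $y\to2\ell+3$, there is then an interval $[t_1,t_2]$ with $0<t_1<t_2$, with $y<\frac32$ inside and $y=\frac32$ at both ends. By Eqs. (8) and (10), at these ends $2y'=-H$, where

$$
H=\eta\frac IG+2at+\frac34t^2-\varepsilon-\frac3t .
$$

Thus $H(t_1)\ge0\ge H(t_2)$. We reach a contradiction by showing that $H'>0$ at every zero of $H$ in $[t_1,t_2]$. We have

$$
H'=2L\frac IG+\eta\left(\frac IG\right)'+2a+\frac32t+\frac3{t^2},\qquad 0\le\left(\frac IG\right)'=\frac{yI}{tG}-1<\frac{3I}{2tG}.
$$

For $\eta\ge0$ the claim is immediate. For $\eta<0$, the bound $K\ge2at$ gives

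$$
|\eta|\frac IG\le a\frac IG\le R\le\frac{t^2}4+\varepsilon+\frac1t .
$$

At a zero of $H$ we also have $|\eta|I/G=2at+\frac34t^2-\varepsilon-3/t$. Adding the two relations yields $|\eta|I/G\le at+t^2/2-1/t$. Therefore $H'\ge a/2+3t/4+9/(2t^2)>0$. ∎

**Lemma 4.** *For all real $\varepsilon$ and $a\ge0$,*

$$
aZ_{aa}\ge-Z_a,\qquad aZ_{a\varepsilon}\ge-Z_\varepsilon,\qquad aZ_{a\ell}\ge-\tfrac43Z_\ell . \tag{15}
$$

*Proof.* We may assume $a>0$. Take $\delta=a\partial_a+L\partial_L$, so that $\delta K=K$. With $Y=I+P$ we have

$$
S=2atG+\eta Y,\qquad Y'=cX-G .
$$

By Eq. (11), $X>0$ for large $t$. Let $(t_0,\infty)$ be the largest interval on which $X>0$. There $h(\tau)=1+\Phi(\tau)-\Phi(t_0)$ decreases, and $\int_{t_0}^\infty K(t_0,\tau)\,hG\,d\tau=X(t_0)\ge0$. Both $K(t_0,\tau)$ and $K(t_0,\tau)/(\tau+t_0)$ increase with $\tau$. Rule B and $h<1$ therefore give

$$
0<Y(t_0)=\int_{t_0}^\infty hG\,d\tau<I(t_0),\qquad \int_{t_0}^\infty(\tau+t_0)\,hG\,d\tau>0 . \tag{16}
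$$

We next show that

$$
\Phi\ge0\ \text{ on }[0,t_0],\qquad t_0I(t_0)\le\tfrac13Z_L . \tag{17}
$$

Only the case $t_0>0$ needs an argument. Then $X(t_0)=0$ and $X'(t_0)\ge0$, so $S(t_0)\le0$. This requires $\eta(t_0)<0$ and $I(t_0)>Y(t_0)\ge2t_0G(t_0)$. By Lemma 3, $y\le\frac32$ on $(0,t_0]$.

On this interval put $T=S/|\eta|$ and $v=a/|\eta|\ge1$. Then

$$
X'=RX-|\eta|T,\qquad T'=(1-2vy+2v^2)\,G-cX\ge-cX,
$$

because $1-3v+2v^2=(v-1)(2v-1)\ge0$. When $t$ runs backwards, this linear system has positive off-diagonal coefficients and a nonpositive source. It therefore preserves the inequalities $X\le0$ and $T\le0$, which hold at $t_0$. Thus $\Phi$ is nondecreasing on $[0,t_0]$, and the first part of Eq. (17) follows.

For the second part, logarithmic convexity and $I(t_0)>2t_0G(t_0)$ give $I(\tau)\ge I(t_0)e^{-(\tau-t_0)/2t_0}$ for $\tau>t_0$. Also $I\ge I(t_0)$ on $(0,t_0)$. Hence $Z_L=\int_0^\infty I\,dt\ge3t_0I(t_0)$.

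By Lemma 1, $a\Phi_a\ge\Phi$. Thus $1+a\Phi_a$ is positive on $(0,t_0)$ and is at least $h$ beyond $t_0$. Equations (9), (16) and (17) now give

$$
Z_a+aZ_{aa}\ge\int_{t_0}^\infty hG\,d\tau>0,
$$

$$
Z_L+aZ_{aL}\ge\int_{t_0}^\infty\tau hG\,d\tau\ge-t_0I(t_0)\ge-\tfrac13Z_L .
$$

Finally, $K(0,\tau)=K(t_0,\tau)-t_0(a-Lt_0)$, so

$$
Z_\varepsilon+aZ_{a\varepsilon}\ge aZ_L+\int_{t_0}^\infty K(0,\tau)\,hG\,d\tau\ge aZ_L-at_0I(t_0)\ge0 .\qquad∎
$$

### B. Regge trajectories

We begin with a fixed reduced mass.

**Theorem 1.** *For all $a\ge0$, $n\ge0$ and $\ell'>\ell\ge0$,*

$$
\varepsilon_{n+1}(\ell')-\varepsilon_n(\ell')<\varepsilon_{n+1}(\ell)-\varepsilon_n(\ell), \tag{18}
$$

$$
\varepsilon_n(\ell+1)>\tfrac12\left[\varepsilon_n(\ell)+\varepsilon_{n+1}(\ell)\right]. \tag{19}
$$

*Proof.* Put $\Theta=\pi-Z_\ell$. For $\ell>0$, differentiation of Eq. (5) gives

$$
\frac{d\varepsilon_n}{d\ell}=\frac{\Theta}{Z_\varepsilon}\bigg|_{\varepsilon=\varepsilon_n(\ell)} .
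$$

By Lemma 1 the numerator is positive and decreasing in $\varepsilon$. By Lemma 2 the denominator increases for $\varepsilon\ge\varepsilon_*$. Hence $d\varepsilon_n/d\ell$ strictly decreases with $n$. Integration from $\ell$ to $\ell'$ proves Eq. (18), including $\ell=0$, since the levels are continuous there.

To prove Eq. (19), let $\bar\varepsilon$ be its right-hand side. At fixed $\ell$, the phase is increasing, and it is convex above $\varepsilon_0(\ell)$. By analyticity this also holds at $\ell=0$. Suppressing the argument $a$, we obtain from $Z_\ell<\pi/2$ and Eq. (5)

$$
Z(\varepsilon_n(\ell+1),\ell)>Z(\varepsilon_n(\ell+1),\ell+1)-\frac\pi2=\pi\left(n+\ell+\tfrac54\right)\ge Z(\bar\varepsilon,\ell).\qquad∎
$$

Equation (18) says that no two trajectories are parallel in the $(\ell,\varepsilon)$ plane. Equivalently, each orbital splitting, such as $P-S$ or $D-P$, strictly decreases with radial excitation. The case $n=1$, $\ell=0$ of Eq. (19) is the inequality sought in Ref. [6]. For the harmonic oscillator both relations would be equalities.

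For $\ell>0$ we have $d\varepsilon_n/d\ell=(2\ell+1)\langle r^{-2}\rangle$, and the vanishing of the mean force gives $2L\langle r^{-3}\rangle=1+a\langle r^{-2}\rangle$. So both expectation values strictly decrease with $n$. The same is then true of the first-order one-gluon spin-orbit and tensor splittings at fixed $\alpha_s$.

We now let the reduced mass depend on the state. Put $m=\min(m_1,m_2)$ and assume

$$
B\le0,\qquad 2\lambda^2+2\sqrt{10}\,|B|/m\le3 . \tag{20}
$$

With $m_c=1.55$ GeV and $B=-0.16$ GeV as in Ref. [1], this allows every $\lambda\le1.08$ for all three meson families. We consider solutions with $b^2\ge-\frac35m^2$, a range that extends far below the threshold $b^2=0$.

**Theorem 2.** *Under condition (20), Eq. (1) has exactly one mass $M_n(\ell)$ in this range for each $n$ and $\ell\ge0$. Inequalities (18) and (19) hold with $\varepsilon_n(\ell)$ replaced by $W_n(\ell)=-\mu_R^{-2}$, evaluated at $M_n(\ell)$. In particular, for equal quark masses,*

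$$
\frac1{M_{n+1}^2(\ell)}-\frac1{M_{n+1}^2(\ell+1)}<\frac1{M_n^2(\ell)}-\frac1{M_n^2(\ell+1)}, \tag{21}
$$

$$
\frac2{M_n^2(\ell+1)}<\frac1{M_n^2(\ell)}+\frac1{M_{n+1}^2(\ell)} . \tag{22}
$$

*Proof.* Put $x=\ln\mu_R$ and $\Sigma_k=E_1^{-k}+E_2^{-k}$, so that $e^{-x}=\Sigma_1$. Let $E$ be the smaller quark energy, so that $E^2=m^2+b^2\ge\frac25m^2$. Differentiation and the Cauchy–Schwarz inequality give

$$
(b^2)_x=\frac{2\Sigma_1}{\Sigma_3}\ge2E^2,\qquad (b^2)_{xx}=\left(\frac{3\Sigma_1\Sigma_5}{\Sigma_3^2}-1\right)(b^2)_x\ge2(b^2)_x .
$$

By Eq. (3), $a_x=\frac23a$, and $\varepsilon$ is a positive multiple of $b^2e^{-2x/3}+2|B|e^{x/3}$. We claim that

$$
\varepsilon_x>0,\qquad \varepsilon_{xx}\ge\tfrac29\,\varepsilon_x . \tag{23}
$$

The term containing $B$ satisfies the non-strict form of both inequalities. For the other term they follow from $(b^2)_x>\frac23b^2$ and from

$$
(b^2)_{xx}-\tfrac{14}9(b^2)_x+\tfrac{16}{27}b^2\ge\tfrac89E^2+\tfrac{16}{27}b^2\ge0 .
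$$

Hence $\mathcal Z(x,\ell)=Z(\varepsilon(x),a(x),\ell)$ increases strictly and without bound in $x$. At $b^2=-\frac35m^2$ we have $\mu_R<\sqrt{2/5}\,m$. The spectrum of the operator in Eq. (1) lies above the Coulomb bound $-\mu_R^2\lambda^2+2\mu_RB$, which is at least $-\frac35m^2$ by Eq. (20). So at this end of the range $\varepsilon<\varepsilon_0(\ell)$. The condition $\mathcal Z=\pi(n+\ell+\frac34)$ therefore has exactly one solution, and this solution is continuous in $\ell$.

Now let $\ell>0$ and $M\ge M_0(\ell)$. Then $\varepsilon\ge\varepsilon_0(\ell)>\varepsilon_*$, so Lemma 2 applies. We have $\mathcal Z_x=\varepsilon_xZ_\varepsilon+\frac23aZ_a$, and Lemmas 2 and 4 give

$$
\mathcal Z_{xx}=\varepsilon_x^2Z_{\varepsilon\varepsilon}+\tfrac43\varepsilon_xaZ_{a\varepsilon}+\tfrac49\left(a^2Z_{aa}+aZ_a\right)+\varepsilon_{xx}Z_\varepsilon>\left(\varepsilon_{xx}-\tfrac43\varepsilon_x\right)Z_\varepsilon .
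$$

By Eq. (23), $\mathcal Z_{xx}>-\frac{10}9\mathcal Z_x$. Since $W=-e^{-2x}$, we have $\mathcal Z_W=\frac12e^{2x}\mathcal Z_x$, and therefore

$$
(\ln\mathcal Z_W)_x>\tfrac89 .
$$

On the other hand, Lemmas 1 and 4 give

$$
(\ln\Theta)_x=-\frac{\varepsilon_xZ_{\varepsilon\ell}+\frac23aZ_{a\ell}}{\Theta}\le\frac89\,\frac{Z_\ell}{\pi-Z_\ell}<\frac89 .
$$

Thus $\mathcal Z$ is convex in $W$, and $\Theta/\mathcal Z_W$ strictly decreases with $W$. Since $dW_n/d\ell=\Theta/\mathcal Z_W$, the proof of Theorem 1 applies with $W$ in place of $\varepsilon$. ∎

Equations (21) and (22) are weaker than the corresponding inequalities for $M$ itself, which we have not proved in the relativistic case. The two forms agree to leading order when the splittings are small compared with the mass. Neither excludes approximate parallelism in the $(\ell,M^2)$ plane.

Equation (5) also interpolates the spectrum to real $n$. It thus defines the local slopes $\alpha=(\partial\ell/\partial M^2)_n$ and $\beta=(\partial n/\partial M^2)_\ell$.

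**Theorem 3.** *For $\ell>0$, in both the nonrelativistic and the relativistic problem,*

$$
\frac\alpha\beta=\frac{\pi}{\pi-Z_\ell(\varepsilon,a,\ell)} .
$$

*This ratio lies between $1$ and $2$. It strictly decreases with $a$. At fixed $a$ and $\ell$ it strictly increases with $\varepsilon$ and tends to $2$.*

*Proof.* Differentiating Eq. (5) gives $\pi\beta=(\pi-Z_\ell)\,\alpha=dZ/dM^2$. The remaining statements are Lemma 1 and Eq. (7). ∎

The bounds $1$ and $2$ are the local form of the level ordering of Ref. [4]. The new information is the monotonicity. For the static kernel, a value such as $\alpha/\beta\approx1.4$ can only be an average over a range of states.

### C. Comparison with experiment

Table I lists $P-S$ splittings formed from the calculated masses of Ref. [1]. We use the spin average for the $S$ levels and the singlet mass for the $P$ levels. In this subsection the states carry the spectroscopic label $n+1$.

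**Table I.** Splittings $M_P-M_S$ (in MeV) and $M_S^{-2}-M_P^{-2}$ (in $10^{-3}$ GeV$^{-2}$) obtained from Tables I and II of Ref. [1].

| | $1P-1S$ | $2P-2S$ | $3P-3S$ | $4P-4S$ |
|---|---|---|---|---|
| $c\bar c$: $M_P-M_S$ | 458 | 254 | 311 | 324 |
| $c\bar c$: $M_S^{-2}-M_P^{-2}$ | 25.8 | 9.27 | 8.52 | 6.74 |
| $b\bar b$: $M_P-M_S$ | 456 | 245 | 196 | 221 |
| $b\bar b$: $M_S^{-2}-M_P^{-2}$ | 1.008 | 0.471 | 0.343 | 0.362 |

The charmonium entries violate Eq. (18) but satisfy Eq. (21). No nonrelativistic Cornell model can reproduce them, whatever its parameters.

The last bottomonium entry violates Eq. (21) as well. Given the $3S$, $3P$ and $4S$ masses of Ref. [1], the theorem requires $M(4P)<10793$ MeV, whereas the tabulated value is $10804$ MeV. These four masses cannot come from Eq. (1) with any parameters obeying condition (20). This is not in itself an inconsistency of Ref. [1], whose kernel contains further terms.

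The inequalities can also be applied directly to data. We neglect hyperfine shifts and take the measured masses quoted in Ref. [1]: $10023$, $10355$ and $10579$ MeV for $\Upsilon(2S)$, $\Upsilon(3S)$ and $\Upsilon(4S)$, and $10260$ MeV for $h_b(2P)$. Equations (22) and (21) give

$$
10.46\ \text{GeV}<M(3P)<10.62\ \text{GeV}.
$$

The $\chi_b(3P)$ states were later measured near $10.52$ GeV [13], inside this interval. With that value, Eq. (21) gives $M(4P)<10.76$ GeV. A $4P$ multiplet found well above this bound would signal effects beyond the static kernel, such as coupling to open-bottom channels.

## V. CONCLUSIONS

The bound states of the Cornell potential were expressed through the scattering phase of the same equation at negative distances. A Volterra equation with a positive kernel then gave signs and bounds for the second derivatives of this phase.

At fixed reduced mass, the gap between any two trajectories strictly decreases with $\ell$. Each level $(n,\ell+1)$ lies above the midpoint of its two neighbours with orbital momentum $\ell$. These statements hold for all $n$, $\ell$ and couplings, and the second extends to every daughter an inequality previously known for the parent trajectory.

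Both statements carry over to the relativistic quasipotential equation in the variable $-\mu_R^{-2}$, including the unequal-mass case of the $B_c$ mesons. The slope ratio $\alpha/\beta$ is a monotone function of the scaled energy and of the Coulomb coupling. It remains open whether the relativistic inequalities hold for $M$ itself, and whether they survive the inclusion of the complete kernel of Ref. [1].
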